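\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\begin{document}

\title[Rough global solutions of the cubic NLS on $\T^3$]
{\bf Global well-posedness for the cubic nonlinear Schr\"odinger equation on $\T^3$ in $H^s$, $s>5/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing cubic nonlinear Schr\"odinger equation (NLS) on a three-dimensional rectangular torus, rational or irrational. Solutions exist locally in $H^s$ for $s>1/2$, and they were known to be global for $s>5/6$. We prove that they are global for every $s>5/7$, whatever the size of the data. The range $1/2<s\le 5/7$ remains open.
\end{abstract}
\maketitle

\section{Introduction}
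The subject of this paper is the Cauchy problem
\begin{equation}\label{nls}
\begin{split}
&iu_t+\Delta u=F(u),\qquad F(u)=|u|^2u,\\
&u(0)=u_0\in H^s(\T^3),
\end{split}
\end{equation}
where $\T^3=\prod_{j=1}^3\R/2\pi\ell_j\Z$ and $\ell_1,\ell_2,\ell_3>0$ are arbitrary. The flow conserves the mass $\|u\|_{L^2}^2$ and the energy
$$E(u)=\frac12\int|\nabla u|^2dx+\frac14\int|u|^4dx.$$
The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ singles out the regularity $s=1/2$. Above it there is a local theory, due to Bourgain \cite{b93} on the square torus; see \cite{bd,kv} for the other tori.

\begin{theorem}\label{local}
For $s>1/2$ the problem \eqref{nls} is locally well-posed in $H^s$, for a time that depends only on $\|u_0\|_{H^s}$. Any higher Sobolev regularity of $u_0$ persists as long as the $H^s$ solution exists.
\end{theorem}

For $s\ge1$ the conservation laws make these solutions global. It is a natural question whether they are global for all $s>1/2$.

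On $\R^3$ this question has a long history. Bourgain \cite{b98} obtained $s>11/13$. Colliander, Keel, Staffilani, Takaoka and Tao reached $s>5/6$ with the ``I-method'' \cite{ck1}, and $s>4/5$ with the interaction Morawetz inequality \cite{ck2}. Dodson \cite{do} and Su \cite{su} lowered the threshold to $5/7$ and $49/74$. Recently Su and Zhao \cite{sz} settled the whole range $s>1/2$. Every step beyond $5/6$ uses a global Morawetz estimate, which is not available on a torus. For the mass-critical problem on the square torus $\T^2$, Herr and Kwak \cite{hk} reached $s>0$, but there the critical norm is conserved. For other compact three-manifolds see \cite{csz}. To our knowledge the best result for \eqref{nls} is that of Zhao and Zheng \cite{zz}.

\begin{theorem}\label{old}
The problem \eqref{nls} is globally well-posed in $H^s(\T^3)$ for $s>5/6$.
\end{theorem}

Our aim is to lower this threshold. Let $P_N$ denote the Littlewood--Paley projections.

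\begin{theorem}\label{main}
The problem \eqref{nls} is globally well-posed in $H^s(\T^3)$ for $s>5/7$. If $5/7<s\le3/4$, then for all $t\in\R$
\begin{equation}\label{growth}
\sup_N N^s\|P_Nu(t)\|_{L^2}\le C(1+|t|)^{\frac{7(1-s)}{7s-5}},
\end{equation}
where $C$ depends only on $s$, the torus and $\|u_0\|_{H^s}$.
\end{theorem}

\noindent{\bf Remark 1.} Theorem \ref{main} falls short of the full range $s>1/2$, and we prove nothing for $1/2<s\le5/7$. It does reach below $s=3/4$, where the potential energy of the data can be infinite as well as the kinetic energy.

\medskip
\noindent{\bf Remark 2.} The proof controls the energy carried by the frequencies below $K$, which has size $\Lambda^2=K^{2-2s}$. The standard local theory works for a time of about $\Lambda^{-4}$. We add two ingredients.

The first is that the energy makes $u$ H\"older continuous in time, with exponent $1/2$ and values in $L^2$. Together with Lemma \ref{slab}, this shows that the high frequencies behave like free waves for the longer time $\Lambda^{-2}$ (Proposition \ref{short}). It still allows them to focus at a point once in each such interval. Each focusing can move a fraction $\Lambda^2/K$ of the energy, so this ingredient alone requires $\Lambda^4\ll K$, that is $s>3/4$.

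The second ingredient limits the focusing. The nonlinearity changes the solution much more slowly in $L^\infty$ than in $L^2$. So the set where the high frequencies are large can be read off from a free wave, on a time interval whose length is proportional to the amplitude in question. This gives the $L^4$ bound of Proposition \ref{L4}.

\medskip
\noindent{\bf Remark 3.} Several tools are borrowed. The almost conservation law is a form of the I-method \cite{ck1}. Time intervals that depend on the frequency appear in \cite{kt}. Bounding high--low interactions by the low-frequency energy, and removing a crude polynomial bound by induction on frequency, are ideas of \cite{sz}; there the first is carried out with an interaction identity, which we do not use. The decomposition into slabs comes from \cite{htt}. The level set argument is a variant of the Hal\'asz--Montgomery method, used for Strichartz estimates in \cite{b93}, and the reduction to transversal waves is that of \cite{bg}.

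\medskip
We close the introduction with notation. The inequality $A\lesssim B$ means $A\le CB$, and $A\sim B$ means that it holds in both directions. We fix a small $\epsilon>0$ and write $a+$ for $a+C\epsilon$, with an absolute constant $C$ that may change from line to line. Implicit constants may depend on $\epsilon$ and on the torus. The symbol of $P_{\le N}$ is $\varphi(\xi/N)$, where $\varphi$ is smooth, real and even, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for dyadic $N\ge2$, and $u_N=P_Nu$. For a set $S$ of frequencies, $P_S$ is the sharp projection onto $S$. Cubes are half-open and parallel to the axes. We write $\|\cdot\|_p$ for norms in $x$, and $L^p(J)$ for $L^p(J\times\T^3)$.

\section{Linear and Bilinear Estimates}
We work in the space $Y(J)$ of \cite{htt}. For a function $c$ on an interval $J$ let
$$\|c\|_{V^2}^2=\sup_J|c|^2+\sup_{t_0<\dots<t_n}\sum_k|c(t_k)-c(t_{k-1})|^2,$$
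and for right-continuous $v$ let
$$\|v\|_{Y(J)}^2=\sum_\xi\|e^{it|\xi|^2}\hat v(t,\xi)\|_{V^2}^2 .$$
This norm is invariant under translations in $x$, and $\|v\|_Y^2=\sum_S\|P_Sv\|_Y^2$ for every partition of the frequencies. We use two facts from \cite[Section 2]{htt}. First, if $t_*$ is the left endpoint of $J$, then
\begin{equation}\label{dual}
\Bigl\|\int_{t_*}^te^{i(t-t')\Delta}G(t')\,dt'\Bigr\|_{Y(J)}\lesssim\sup_{\|v\|_{Y(J)}\le1}\Bigl|\int_J\int G\bar v\,dx\,dt\Bigr|.
\end{equation}
Second, $Y\subset V^2_\Delta\subset U^p_\Delta$ for $p>2$. Consequently, for linear maps $A(t)$ into a Banach space $X$, a bound $\|A(t)e^{it\Delta}f\|_{L^p(J;X)}\le B\|f\|_2$ implies $\|A(t)v(t)\|_{L^p(J;X)}\lesssim B\|v\|_{Y(J)}$. To transfer an $L^2_{t,x}$ bound, we first interpolate it with the $L^\infty_tL^2_x$ bound given by Bernstein's inequality, taking $p$ close to $2$. This costs a power $0+$ of the frequency.

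Let $|J|\lesssim1$. The Strichartz estimates of Bourgain and Demeter \cite{bd} and Galilean invariance give, for any cube $Q$ of side $\nu\ge1$,
\begin{equation}\label{str}
\|P_Qv\|_{L^{10/3}(J)}\lesssim\nu^{0+}\|P_Qv\|_Y,\qquad
\|P_Qv\|_{L^4(J)}\lesssim\nu^{\frac14+}\|P_Qv\|_Y .
\end{equation}
Cutting $v$ into cubes of side $M$ and using orthogonality in $x$, we deduce
\begin{equation}\label{bil1}
\|v\,w_M\|_{L^2(J)}\lesssim M^{\frac12+}\|v\|_Y\|w_M\|_Y .
\end{equation}
Fan, Staffilani, Wang and Wilson \cite{fsww} proved that free waves of frequencies $M\le N$ on $\T^3$ obey the same estimate with the constant $M^{0+}(1+M^2/N)^{1/2}$. Transferring it in each factor gives
\begin{equation}\label{bil2}
\|v_Nw_M\|_{L^2(J)}\lesssim N^{0+}(1+M^2/N)^{1/2}\|v_N\|_Y\|w_M\|_Y .
\end{equation}

In our first lemma the low-frequency factor need not solve any equation.

\begin{lemma}\label{slab}
Let $H\ge2$, $\omega\ge1$, $D\ge1$ and $|J|\lesssim1/H$, and put $\rho=\min(\omega^{1/2},H)$. Suppose that $g\in L^\infty(\R;L^2)$ has space frequencies $O(\rho)$ and time frequencies $O(\omega)$, and that $v$ has space frequencies $|\xi|\ge D$. Then
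$$\|gv\|_{L^2(J)}^2\lesssim H^{0+}\min\Bigl(H,1+\frac{\omega+H}{D}\Bigr)\min\Bigl(1,\frac\omega H\Bigr)\|g\|_{L^\infty_tL^2_x}^2\|v\|_{Y(J)}^2 .$$
\end{lemma}
\begin{proof}
Since $\|g\|_{L^\infty_{t,x}}\lesssim H^{3/2}\|g\|_{L^\infty_tL^2_x}$, transference allows us to take $v=e^{it\Delta}f$. Put $\theta=\min(\rho,1+(\omega+H)/D)$ and cut the frequencies of $f$ into cubes $Q$ of side $\rho$. If $\theta=\rho$ we call each cube a slab. Otherwise we choose $\xi_Q\in Q$ with $|\xi_Q|\ge D$, and cut $Q$ into slabs of thickness $\theta$ orthogonal to $\xi_Q$. In that case $\rho^2+\omega+H\lesssim\theta|\xi_Q|$, and on the $k$-th slab
$$|\xi|^2=|\xi_Q|^2+2k\theta|\xi_Q|+O(\theta|\xi_Q|).$$

Let $\chi(t)$ be a Schwartz function at scale $1/H$, with $|\chi|\ge1$ on $J$ and time frequencies $O(H)$. As $S$ runs over the slabs, the functions $\chi gP_Sv$ have space-time spectra of bounded overlap. Therefore
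$$\|gv\|_{L^2(J)}^2\lesssim\|g\|_{L^\infty_tL^2_x}^2\sum_S\|\chi P_Sv\|_{L^2_tL^\infty_x}^2 .$$
It is now enough to show, for every interval $J'$ of length $1/H$, that
\begin{equation}\label{endp}
\|P_Sv\|_{L^2(J';L^\infty)}^2\lesssim\theta\min(\rho^2/H,\log H)\,\|P_Sf\|_2^2 .
\end{equation}

In an orthonormal frame adapted to $S$, let $a(\xi)$ be a product of three bump functions of widths $\theta,\rho,\rho$ that equals $1$ on $S$. After a Galilean shift, the kernel of $a(-i\nabla)^2e^{it\Delta}$ on $\R^3$ is a product of three one-dimensional kernels. For $|t|\le1/H$ the one of width $\nu\in\{\theta,\rho\}$ is bounded by $C\min(\nu,|t|^{-1/2})(1+|y|)^{-4}$. This is the dispersive estimate for $|y|\lesssim1$, and follows by integration by parts for larger $y$, because $\nu|t|\le1$. By Poisson summation the kernel on $\T^3$ is $O(\theta\min(\rho^2,|t|^{-1}))$. Its integral over $|t|\le1/H$ is $O(\theta\min(\rho^2/H,\log H))$, and \eqref{endp} follows by the $TT^*$ argument.
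\end{proof}

For a cube $Q$ let $G_Q(t,x)$ be the convolution kernel of $e^{it\Delta}P_Q$.

\begin{lemma}\label{kernel}
Let $Q$ have side $\nu\ge2$, and let $1/\nu\le\tau\le1$. Then
$$\sup_{1/\nu\le|t|\le\tau}\|G_Q(t)\|_\infty\lesssim\nu^3\tau^{3/2},\qquad
\int_{1/\nu}^\tau\|G_Q(t)\|_\infty\,dt\lesssim\tau\nu^{\frac32+}.$$
\end{lemma}
\begin{proof}
The kernel is a constant times a product of three sums $\sum_ne^{2\pi i(ny-n^2\alpha)}$ over intervals of length $O(\nu)$, with $\alpha=t/(2\pi\ell_j^2)$. By van der Corput's second derivative test each sum is $O(\nu|t|^{1/2}+|t|^{-1/2})$. This gives the first bound.

For the second, let $W(t)$ be the supremum in $y$ of the modulus of one of the sums. By H\"older's inequality it suffices to bound $\int W^3$. Choose coprime $p,q$ with $1\le q\le\nu$ and $|\alpha-p/q|\le1/(q\nu)$. Weyl's inequality, in the form of \cite[Lemma 3.18]{b93}, gives
$$W\lesssim\nu^{1+}q^{-1/2}\bigl(1+\nu^2|\alpha-p/q|\bigr)^{-1/2}.$$
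The sharp cutoff costs only a logarithm, the $L^1$ norm of a Dirichlet kernel. If $p=0$, then $W\lesssim\nu^{0+}t^{-1/2}\le\nu^{1/2+}$, which is acceptable. Otherwise $1\le p\lesssim q\tau$, and each arc contributes $O(\nu^{1+}q^{-3/2})$ to $\int W^3$. The total is $O(\tau\nu^{1+}\sum_{q\le\nu}q^{-1/2})=O(\tau\nu^{3/2+})$.
\end{proof}

Call two cubes $Q_1,Q_2$ of side $\nu$ \emph{transversal} if $\nu\le\operatorname{dist}(Q_1,Q_2)\lesssim\nu$. Tao's bilinear restriction theorem \cite{tao} says that if $f_1,f_2\in L^2(\R^3)$ have spectra in such cubes, or in slight dilates of them, then
$$\|e^{it\Delta}f_1\,e^{it\Delta}f_2\|_{L^q(\R\times\R^3)}\lesssim\nu^{3-5/q}\|f_1\|_2\|f_2\|_2,\qquad q>3/2 .$$
On $\T^3$ it implies, for $|J|\le1/\nu$,
\begin{equation}\label{taot}
\int_J\int_{\T^3}|e^{it\Delta}f_1\,e^{it\Delta}f_2|^{3/2}\,dx\,dt\lesssim\nu^{-\frac12+}(\|f_1\|_2\|f_2\|_2)^{3/2}.
\end{equation}
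Indeed, we may assume that $0\in J$ and, by Galilean invariance, that both cubes lie in $|\xi|\lesssim\nu$. Let $\tilde P_i$ be a smooth multiplier equal to $1$ on $Q_i$ and supported in a slight dilate of $Q_i$. For $t\in J$ the kernel of $e^{it\Delta}\tilde P_i$ on $\R^3$ is $O((\nu|x|)^{-100})$ outside a fixed ball. So on a fundamental domain $e^{it\Delta}f_i$ equals the Euclidean evolution of $\tilde P_i(1_Bf_i)$ up to $O(\nu^{-50}\|f_i\|_2)$, where $B$ is a larger fixed ball. Then \eqref{taot} follows from Tao's theorem and H\"older's inequality.

The next lemma extends \eqref{taot} to longer times, for large values.

\begin{lemma}\label{level}
Let $f_1,f_2\in L^2(\T^3)$ have spectra in transversal cubes $Q_1,Q_2$ of side $\nu\ge2$, and let $J$ have length $\tau\in[1/\nu,1]$. There is a constant $C_0$ such that for $h\ge C_0\nu^{3/2}\tau^{3/4}\max_i\|f_i\|_2$ the set
$$\Omega=\{(t,x)\in J\times\T^3:\ |e^{it\Delta}f_1|\ge h,\ |e^{it\Delta}f_2|\ge h\}$$
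satisfies $h^3|\Omega|\lesssim\nu^{-\frac12+}(\|f_1\|_2\|f_2\|_2)^{3/2}$.
\end{lemma}
\begin{proof}
Cut $J$ into intervals $J_j$ of length $1/\nu$, the last one possibly shorter, and let $\Omega_j$ be the part of $\Omega$ over $J_j$. Treating even and odd $j$ separately, we may assume that the nonempty $\Omega_j$ are $1/\nu$-separated in time. We may also assume $|\Omega|>0$.

Fix $i$. For $f$ with spectrum in $Q_i$ let $T_jf$ be the restriction of $e^{it\Delta}f$ to $\Omega_j$, and let $Tf=(T_jf)_j\in L^2(\Omega)$. By Lemma \ref{kernel},
$$TT^*=\operatorname{diag}(T_jT_j^*)+Z,\qquad\|Z\|\le\sigma:=C\nu^3\tau^{3/2}|\Omega| .$$
Let $\Pi_j$ and $\Pi_j'$ be the spectral projections of $T_j^*T_j$ and $T_jT_j^*$ on $(\sigma,\infty)$. Put
$$A=\operatorname{diag}(1-\Pi_j')\,T,\qquad B=\operatorname{diag}\bigl((T_jT_j^*)^{-1/2}\Pi_j'\bigr)\,T .$$
Then $\|AA^*\|\le2\sigma$ and $\|BB^*\|\le1+\|Z\|/\sigma\le2$. The $j$-th component of $Af$ is $T_j(1-\Pi_j)f$, and that of $Bf$ has norm $\|\Pi_jf\|_2$. Writing $f_{i,j}=\Pi_jf_i$, we conclude that
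$$\sum_j\|e^{it\Delta}(f_i-f_{i,j})\|_{L^2(\Omega_j)}^2\le2\sigma\|f_i\|_2^2,\qquad\sum_j\|f_{i,j}\|_2^2\le2\|f_i\|_2^2 .$$

If $C_0$ is large, the first inequality shows that the points of $\bigcup_j\Omega_j$ at which $|e^{it\Delta}(f_i-f_{i,j})|\ge h/2$ have measure at most $|\Omega|/4$. So on half of $\Omega$ both $|e^{it\Delta}f_{1,j}|$ and $|e^{it\Delta}f_{2,j}|$ are at least $h/2$. By \eqref{taot},
$$h^3|\Omega|\lesssim\nu^{-\frac12+}\sum_j(\|f_{1,j}\|_2\|f_{2,j}\|_2)^{3/2},$$
and the second inequality finishes the proof.
\end{proof}

\section{The I-method and the proof of Theorem \ref{main}}
Fix $5/7<s\le3/4$ and $R\ge1$, and put $\eta=2s-10/7\in(0,1/14]$. We take $\epsilon$ much smaller than $\eta$. Constants may now depend on $s$ and $R$, and $K$ is a dyadic number that is large in terms of them.

In place of a single operator $I$ we use all the truncations $P_{\le N}$. We say that a smooth solution $u$ satisfies $(H_K)$ on an interval $\I$ if
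\begin{equation}\tag{$H_K$}
\|u(t)\|_2\le R,\qquad E(P_{\le N}u(t))\le R^2N^{2-2s}
\end{equation}
for all $t\in\I$ and all dyadic $N\ge K$. Except in the proof of Theorem \ref{main}, we assume from now on that $(H_K)$ holds on $\I$ and that $|\I|\le1$. Put
$$\Lambda=K^{1-s}=K^{\frac27-\frac\eta2},\qquad L=K^{4/7},\qquad
a_N=\begin{cases}\Lambda/N,&N\le K,\\ N^{-s},&N\ge K.\end{cases}$$
Thus $\Lambda^2=LK^{-\eta}$.

\begin{lemma}\label{fixed}
For $t\in\I$ and all $N$,
\begin{equation}\label{env}
\|u_N\|_2\lesssim a_N,\qquad\|P_{\le N}u\|_4^2\lesssim\max(N,K)^{1-s}.
\end{equation}
For $t,t'\in\I$ and $N\le K$,
\begin{equation}\label{holder}
\|P_NF(u)\|_1\lesssim\Lambda a_N,\qquad\|u_N(t)-u_N(t')\|_2\lesssim\Lambda|t-t'|^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The bounds \eqref{env} are immediate from $(H_K)$. They imply
$$\|F(P_{\le M}u)-F(P_{\le M/2}u)\|_1\lesssim a_M\max(M,K)^{1-s},$$
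with the convention $P_{\le1/2}=0$. Only $M\gtrsim N$ contributes to $P_NF(u)$. Since $s>1/2$, summing over these $M$ gives the first bound in \eqref{holder}. Summing over $M>K$ gives $\|F(u)-F(P_{\le K}u)\|_1\lesssim K^{1-2s}$.

Let $d=u_N(t)-u_N(t')$. Then $\|\nabla d\|_2\lesssim\Lambda$, $\|d\|_4\lesssim\Lambda^{1/2}$ and $\|d\|_\infty\lesssim\Lambda K^{1/2}$. Pair the equation for $u_N$ with $d$ and integrate from $t'$ to $t$. This gives
$$\|d\|_2^2\lesssim|t-t'|\bigl(\Lambda\|\nabla d\|_2+\Lambda^{3/2}\|d\|_4+K^{1-2s}\|d\|_\infty\bigr)\lesssim\Lambda^2|t-t'|.\qedhere$$
\end{proof}

For dyadic $\mu\le K$ we extend $u_\mu$ to all times, continuously and as a constant on each side of $\I$. Let $S_\omega$ be convolution in time with $\omega\psi(\omega t)$, where $\psi$ is a Schwartz function with $\int\psi=1$ and $\hat\psi$ compactly supported. Write
$$u_\mu=\sum_{\omega\ge\mu^2}u_{\mu,\omega},\qquad u_{\mu,\mu^2}=S_{\mu^2}u_\mu,\qquad u_{\mu,\omega}=(S_\omega-S_{\omega/2})u_\mu\quad(\omega>\mu^2),$$
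with $\omega$ dyadic. By Lemma \ref{fixed}, $\|u_{\mu,\omega}\|_{L^\infty_tL^2_x}\lesssim\Lambda\omega^{-1/2}$. So if $\mu\le H\le K$, $|J|\lesssim1/H$ and $v$ has frequencies $|\xi|\ge D$, Lemma \ref{slab} gives
\begin{equation}\label{master}
\|u_{\mu,\omega}v\|_{L^2(J)}^2\lesssim H^{0+}\frac{\Lambda^2}{\omega}\min\Bigl(H,1+\frac{\omega+H}{D}\Bigr)\min\Bigl(1,\frac\omega H\Bigr)\|v\|_{Y(J)}^2 .
\end{equation}
All our product estimates remain true, with the same proofs, if the factors are conjugated or translated in $x$ by fixed vectors.

We begin with the local theory for the high frequencies.

\begin{proposition}\label{short}
Let $L\le H\le K$, and let $J\subset\I$ have length $O(1/H)$ and left endpoint $t_*$. If $\mu\le H$ and $v$ has frequencies $|\xi|\ge H^{1-\epsilon}$, then
\begin{equation}\label{low}
\|u_\mu v\|_{L^2(J)}\lesssim K^{0+}\Lambda H^{-1/2}\|v\|_{Y(J)}.
\end{equation}
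For $N\ge H$,
\begin{equation}\label{Y}
\|u_N\|_{Y(J)}\lesssim a_N,\qquad\|u_N-e^{i(t-t_*)\Delta}u_N(t_*)\|_{Y(J)}\lesssim K^{0+}\frac{\Lambda^2}{H}a_N .
\end{equation}
\end{proposition}
\begin{proof}
Take $D=H^{1-\epsilon}$. The constant in \eqref{master} is then at most $CH^{0+}\Lambda^2\min(1/H,H/\omega)$. Summing square roots over $\omega$ gives \eqref{low}.

For \eqref{Y}, put
$$b_N=a_N\max\bigl(1,(H/N)^{4/\epsilon}\bigr),\qquad X=\sup_N\|u_N\|_{Y(J)}/b_N .$$
Note that $\sum_{M\gtrsim N}b_M\lesssim b_N$. If $N\le100D$, then \eqref{holder} and Bernstein's inequality give
$$\|u_N\|_Y\lesssim a_N+\|P_NF(u)\|_{L^1_tL^2_x}\lesssim K^2a_N\lesssim b_N,$$
because $H\ge K^{1/2}$.

Now let $N>100D$. If $v$ has frequencies $|\xi|\ge D$, we use \eqref{low} for $\mu\le H$ and \eqref{bil1} for $\mu>H$. Since $\sum_{\mu>H}\mu^{1/2+}a_\mu\lesssim K^{0+}\Lambda H^{-1/2}$, we get
\begin{equation}\label{sum}
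\sum_\mu\|u_\mu v\|_{L^2(J)}\lesssim K^{0+}\Lambda H^{-1/2}(1+X)\|v\|_Y .
\end{equation}
Apply \eqref{dual} to $G=P_NF(u)$, with a test function $v$, and expand the three factors of $F(u)$ dyadically. In a nonzero term the highest factor $u_M$ has $M\ge N/16$. Hence both $u_M$ and $P_Nv$ have frequencies at least $D$. Pair each of them with one of the two remaining factors, and use the Cauchy--Schwarz inequality and \eqref{sum}. The result is
\begin{equation}\label{duh}
\|u_N-e^{i(t-t_*)\Delta}u_N(t_*)\|_Y\lesssim K^{0+}\frac{\Lambda^2}{H}(1+X)^3b_N .
\end{equation}
As $\Lambda^2/H\le K^{-\eta}$, we have shown that $X\lesssim1+K^{-\eta/2}(1+X)^3$.

The solution is smooth, so $X$ is finite and depends continuously on the right endpoint of $J$. Also $X\lesssim1$ when $J$ is a point. A continuity argument gives $X\lesssim1$ for large $K$. Since $b_N=a_N$ for $N\ge H$, this and \eqref{duh} prove \eqref{Y}.
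\end{proof}

Theorem \ref{main} rests on the following almost conservation law. Its proof is postponed to the end of the paper.

\begin{proposition}\label{almost}
For all $t,t'\in\I$,
$$|E(P_{\le K}u(t))-E(P_{\le K}u(t'))|\lesssim K^{2-2s-\eta/2}.$$
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By persistence of regularity we may assume $s\le3/4$, and by time reversal it suffices to consider $t\ge0$. First let $u_0$ be smooth, so that $u$ is smooth and global. The embedding $H^{3/4}\subset L^4$ gives
$$E(P_{\le N}u_0)\lesssim N^{2-2s}\|u_0\|_{H^s}^2+N^{3-4s}\|u_0\|_{H^s}^4,$$
and $3-4s\le2-2s$. So we can choose $R$, depending only on $\|u_0\|_{H^s}$, such that $\|u_0\|_2\le R$ and $E(P_{\le N}u_0)\le\frac12R^2N^{2-2s}$ for all $N$.

Given $T\ge1$, let $K_0$ be a dyadic number comparable to $C_1T^{2/\eta}$, where $C_1$ is large. The function
$$m(t)=\sup_{N\ge K_0}N^{2s-2}E(P_{\le N}u(t))$$
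is continuous. Suppose that $m\le R^2$ on $[0,t]$, with $t\le T$. Then $(H_K)$ holds on $[0,t]$ for every $K\ge K_0$. We apply Proposition \ref{almost}, for each such $K$, on at most $2T$ intervals of length at most one. This gives
$$m(t)\le\tfrac12R^2+CTK_0^{-\eta/2}\le\tfrac34R^2 .$$
Hence $m\le R^2$ on all of $[0,T]$. By \eqref{env}, $N^s\|u_N\|_2\lesssim K_0^{1-s}$ there for all $N$, and this is \eqref{growth}.

For general $u_0\in H^s$, approximate it in $H^s$ by smooth data. By \eqref{growth} the corresponding solutions are uniformly bounded in $H^\sigma$ on $[0,T]$, for any $1/2<\sigma<s$. By Theorem \ref{local} they converge in $C([0,T];H^\sigma)$ to the solution with data $u_0$. This solution satisfies \eqref{growth} and remains in $H^s$. Continuous dependence follows by iterating the local theory.
\end{proof}

We need two more estimates for Proposition \ref{almost}. The first improves \eqref{low} when the high frequency is at least of order $K$.

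\begin{lemma}\label{hl}
Let $J\subset\I$, $|J|\le1/L$, $N\gtrsim K$ and $\mu\le N$. If $\mu\le L$, then
\begin{equation}\label{hl1}
\|u_\mu u_N\|_{L^2(J)}\lesssim K^{0+}\Lambda(\mu^{-1}+K^{-1/2})a_N .
\end{equation}
In every case there is a decomposition $u_\mu=r_\mu+g_\mu$, independent of $J$, such that
\begin{equation}\label{hl2}
\|r_\mu u_N\|_{L^2(J)}\lesssim N^{0+}\Lambda K^{-1/2}a_N,\qquad
\|g_\mu u_N\|_{L^{5/2}(J)}\lesssim N^{0+}\Lambda^{1/2}a_N .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Y}, $\|u_N\|_{Y(J)}\lesssim a_N$. For $\mu\le L$ use \eqref{master} with $H=L$ and $D\sim K$. Its constant is at most $CK^{0+}\Lambda^2\omega^{-1}\min(L,1+\omega/K)$. Hence, for $\omega_0\ge\mu^2$,
\begin{equation}\label{tail}
\sum_{\omega\ge\omega_0}\|u_{\mu,\omega}u_N\|_{L^2(J)}\lesssim K^{0+}\Lambda(\omega_0^{-1/2}+K^{-1/2})a_N .
\end{equation}
Taking $\omega_0=\mu^2$ gives \eqref{hl1}.

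If $\mu>K^{1/2}$, put $g_\mu=0$. For $\mu\le L$ the bound \eqref{hl2} is contained in \eqref{hl1}. For $\mu>L$ it follows from \eqref{bil2} and \eqref{Y}, because $a_\mu^2(1+\mu^2/N)\lesssim\Lambda^2/K$.

If $\mu\le K^{1/2}$, put $g_\mu=S_Ku_\mu$. The bound for $r_\mu$ follows from \eqref{tail}. The square $g_\mu^2$ has space frequencies $O(K^{1/2})$ and time frequencies $O(K)$, and $\|g_\mu^2\|_{L^\infty_tL^2_x}\lesssim\Lambda$ by \eqref{env}. Lemma \ref{slab}, with $\omega=K$, $H=L$ and $D\sim K$, gives $\|g_\mu^2u_N\|_{L^2(J)}\lesssim K^{0+}\Lambda a_N$. Finally, by H\"older's inequality and \eqref{str},
$$\|g_\mu u_N\|_{L^{5/2}(J)}\le\|g_\mu^2u_N\|_{L^2(J)}^{1/2}\|u_N\|_{L^{10/3}(J)}^{1/2}\lesssim N^{0+}\Lambda^{1/2}a_N .\qedhere$$
\end{proof}

Summing \eqref{str} over intervals of length $1/L$ would give $\|u_K\|_{L^4(\I)}^4\lesssim K^{11/7+}a_K^4$. The second estimate saves a factor $L^{1/2}$.

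\begin{proposition}\label{L4}
For $N>L$,
$$\|u_N\|_{L^4(\I)}^4\lesssim\max(N,K)^{\frac97+}a_N^4 .$$
\end{proposition}
\begin{proof}
If $N>K$ we replace $K$ by $N$, which preserves the hypothesis and the value of $a_N$. So assume $N\le K$. Put $H=K^{5/7}$ and $a=a_N$. If $N\le H$, then \eqref{str} and \eqref{Y}, summed over intervals of length $1/L$, give the bound $LN^{1+}a^4\le K^{9/7+}a^4$. We may therefore assume $H<N\le K$, and also that $\I$ begins at $t=0$.

\medskip
\noindent{\it Step 1. Removing the recent past.} Let $\delta=1/H$. For $t\in[j\delta,(j+1)\delta)$ put $t^-=\max(0,(j-1)\delta)$ and
$$z(t)=e^{i(t-t^-)\Delta}u_N(t^-).$$
By \eqref{Y} with this $H$, and by \eqref{str},
$$\|u_N-z\|_{L^4(\I)}^4\lesssim HK^{1+}(\Lambda^2/H)^4a^4\le K^{\frac87+}a^4 .$$
So it suffices to estimate $z$. The function $e^{-it\Delta}z(t)$ samples $e^{-it\Delta}u_N(t)$ at nondecreasing times $t^-\in[t-2\delta,t]$. By \eqref{Y}, with $L$ in place of $H$, it follows that
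\begin{equation}\label{zY}
\|z\|_{Y(J)}\lesssim a\qquad\text{for }J\subset\I,\ |J|\le1/L .
\end{equation}

\medskip
\noindent{\it Step 2. Comparison with free waves.} Let $\tau=2^j\delta\le1/2$ with $j\ge0$, and let $J=[k\tau,(k+1)\tau)\cap\I$. Put $t_J=\max(0,k\tau-\delta)$ and $z_J(t)=e^{i(t-t_J)\Delta}u_N(t_J)$. For $t\in J$,
$$z(t)-z_J(t)=-i\int_{t_J}^{t^-}e^{i(t-t')\Delta}P_NF(u(t'))\,dt',$$
and $\delta\le t-t'\le2\tau$ in this integral. Let $Q$ be a cube of side $\nu$, with $H\le\nu\le K$. By \eqref{holder} and Lemma \ref{kernel},
\begin{equation}\label{Linf}
\|P_Q(z-z_J)\|_{L^\infty(J)}\lesssim K^{0+}\Lambda\,\tau\nu^{3/2}a .
\end{equation}

\medskip
\noindent{\it Step 3. Reduction to transversal cubes.} Let $B$ be a large integer, and take nested grids of cubes of sides $H,BH,B^2H,\dots$, ending with the first side that is at least $N$. Write $z_Q=P_Qz$. Fix a point $(t,x)$ and a cube $Q$. Among the $B^3$ children of $Q$, single out one for which $|z_{Q'}|$ is largest. At most $27$ children touch it, counting itself, and every other child is transversal to it. Hence
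$$|z_Q|\le27\max_{Q'}|z_{Q'}|+B^3\max_{Q_1,Q_2}\min(|z_{Q_1}|,|z_{Q_2}|),$$
where $Q_1,Q_2$ run over the transversal pairs of children. We iterate this inequality $O(\log K/\log B)$ times. If $B$ is large in terms of $\epsilon$, we obtain
\begin{equation}\label{bn}
|z|^4\lesssim K^{0+}\Bigl(\sum_{Q\text{ of side }H}|z_Q|^4+\sum_\nu\sum_{Q_1,Q_2}\min(|z_{Q_1}|,|z_{Q_2}|)^4\Bigr).
\end{equation}
Here $\nu$ takes $O(\log K)$ values in $[H,N]$, the pairs are transversal of side $\nu$, and each cube belongs to $O(1)$ pairs. By \eqref{str} and \eqref{zY}, the integral of the first sum is $O(LH^{1+}a^4)=O(K^{9/7+}a^4)$.

\medskip
\noindent{\it Step 4. Level sets.} Fix $\nu$ and write $\mathfrak m=\min(|z_{Q_1}|,|z_{Q_2}|)$. To each $\tau=2^j\delta$ we attach the level
$$h_\tau=\tau K^{2/7}\nu^{3/2}a .$$
The lowest level is $h_\delta=K^{-3/7}\nu^{3/2}a$. Below it, \eqref{str} and \eqref{zY} give
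$$\sum_{Q_1,Q_2}\iint_{\mathfrak m\le h_\delta}\mathfrak m^4\lesssim h_\delta^{2/3}\sum_Q\|z_Q\|_{L^{10/3}(\I)}^{10/3}\lesssim h_\delta^{2/3}LK^{0+}a^{10/3}=\nu K^{\frac27+}a^4 .$$

Next consider the set where $h_\tau<\mathfrak m\le2h_\tau$. Bernstein's inequality gives $\mathfrak m\lesssim\nu^{3/2}a$, so this set is empty unless $\tau\lesssim K^{-2/7}$. Cut $\I$ into the $O(1/\tau)$ intervals $J$ of Step 2. Since $\Lambda=K^{2/7-\eta/2}$, the error in \eqref{Linf} is less than $h_\tau/2$. So over $J$ our set is contained in the set where both free waves $P_{Q_1}z_J$ and $P_{Q_2}z_J$ have modulus at least $h_\tau/2$.

Lemma \ref{level} applies to these waves. Indeed $\tau\ge\delta\ge1/\nu$, and
$$\frac{h_\tau}{\nu^{3/2}\tau^{3/4}a}=\tau^{1/4}K^{2/7}\ge K^{3/28}$$
is large. Summing its conclusion over the pairs, by orthogonality, and then over $J$, we find
$$\sum_{Q_1,Q_2}\iint_{h_\tau<\mathfrak m\le2h_\tau}\mathfrak m^4\lesssim\tau^{-1}h_\tau\,\nu^{-\frac12+}a^3\lesssim\nu K^{\frac27+}a^4 .$$
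There are $O(\log K)$ values of $\tau$ and of $\nu$, and $\nu\le K$. By \eqref{bn} the proof is complete.
\end{proof}

It remains to prove the almost conservation law.

\begin{proof}[{\bf Proof of Proposition \ref{almost}}]
Write $P=P_{\le K}$. The equation $i\partial_tPu+\Delta Pu=PF(u)$ gives
\begin{equation}\label{dE}
\frac{d}{dt}E(Pu)=\operatorname{Im}\int\Delta\overline{Pu}\,\bigl(F(Pu)-PF(u)\bigr)dx-\operatorname{Im}\int\overline{PF(u)}\,F(Pu)\,dx .
\end{equation}
We show that the integral of each term between two times of $\I$ is $O(\Lambda^2K^{-\eta/2})$. Cut $\I$ into $O(L)$ intervals $J$ of length at most $1/L$, and expand every factor $u$ dyadically.

\medskip
\noindent{\it The quartic term.} Order the four frequencies as $N\ge N'\ge M\ge\mu$. If the three frequencies inside the parentheses are at most $K/8$, then $P$ acts as the identity there and the term vanishes. So we may assume $N\sim N'\gtrsim K$. We claim that the term is at most
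\begin{equation}\label{weight}
CK^2\min(1,M/K)\,\mathcal Q,\qquad\mathcal Q=\sup\int_\I\int|u_Nu_{N'}u_Mu_\mu|\,dx\,dt,
\end{equation}
where the supremum is over translations in $x$ of the four factors.

For $M\ge K/8$ this is clear, since $P$ and $K^{-2}\Delta P$ have kernels bounded in $L^1$. Let $M<K/8$. If the Laplacian falls on one of the two lowest factors, it costs only $M^2\le KM$. Otherwise the two lowest factors are inside the parentheses, and $P$ leaves them unchanged. If $V$ is their product and $w$ is the third factor, the parentheses contain
$$VPw-P(Vw)=\int_{\R^3}k(y)\int_0^1y\cdot\nabla V(x-ry)\,dr\;w(x-y)\,dy,$$
where $k$ is the kernel of $P$ on $\R^3$. We have $\int|y||k|\lesssim1/K$, and the gradient costs $M$. This proves \eqref{weight}.

\medskip
\noindent Case 1: $M\le L$. On each $J$ apply \eqref{hl1} to $u_Mu_N$, and apply \eqref{low} with $H=L$ to $u_\mu u_{N'}$. Then
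\begin{align*}
\frac MK\,\mathcal Q&\lesssim K^{0+}\frac MK\,L\cdot\Lambda(M^{-1}+K^{-1/2})\cdot\Lambda L^{-1/2}a_N^2\\
&\lesssim K^{0+}\Lambda^2L^{3/2}K^{-3/2}a_N^2\le K^{-\frac1{14}+}a_N^2 .
\end{align*}

\medskip
\noindent Case 2: $M>L$. Here $\min(1,M/K)\,a_M\le\Lambda/K$. Split $u_\mu=r_\mu+g_\mu$ as in Lemma \ref{hl}, and call the two contributions $\mathcal Q_r$ and $\mathcal Q_g$.

a) By \eqref{hl2}, summed over $J$, and by Proposition \ref{L4},
$$\mathcal Q_r\le\|r_\mu u_N\|_{L^2(\I)}\|u_{N'}\|_{L^4(\I)}\|u_M\|_{L^4(\I)}\lesssim L^{1/2}\Lambda K^{-1/2}N^{\frac9{14}+}a_N^2a_M .$$
Therefore
\begin{align*}
\min(1,M/K)\,\mathcal Q_r&\lesssim N^{0+}\Lambda^2K^{-4/7}(N/K)^{9/14}a_N^2\\
&=N^{0+}K^{-\eta}(N/K)^{9/14}a_N^2 .
\end{align*}

b) By \eqref{hl2}, \eqref{str} and \eqref{Y},
$$\mathcal Q_g\le\sum_J\|g_\mu u_N\|_{L^{5/2}(J)}\|u_{N'}\|_{L^{10/3}(J)}\|u_M\|_{L^{10/3}(J)}\lesssim N^{0+}L\Lambda^{1/2}a_N^2a_M .$$
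Therefore
$$\min(1,M/K)\,\mathcal Q_g\lesssim N^{0+}K^{-3/7}\Lambda^{3/2}a_N^2=N^{0+}K^{-3\eta/4}a_N^2 .$$

\medskip
For each $N$ there are $O(\log^2N)$ choices of the other frequencies. Moreover $K^2a_N^2\lesssim\Lambda^2(K/N)^{2s}$, with $2s>9/14$, and $\eta\le1/14$. Summing \eqref{weight} over $N\gtrsim K$, we see that the quartic term contributes $O(\Lambda^2K^{-3\eta/4+})$.

\medskip
\noindent{\it The sextic term.} The terms in which all six frequencies are at most $K/8$ add up to $\operatorname{Im}\int|F(P_{\le K/8}u)|^2dx=0$. In the others we may order the frequencies as $N\ge N'\ge M_1\ge M_2\ge M_3\ge M_4$, with $N\sim N'\gtrsim K$. The operators $P$ are averages of translations. So on $J$ each term is controlled by
$$\|u_Nu_{M_1}\|_{L^2(J)}\|u_{N'}u_{M_2}\|_{L^2(J)}\|u_{M_3}\|_{L^\infty(J)}\|u_{M_4}\|_{L^\infty(J)} .$$
By Bernstein's inequality $\|u_M\|_\infty\lesssim M^{3/2}a_M$, and this bound increases with $M$. Using \eqref{low} with $H=L$ for $M\le L$, and \eqref{bil1} and \eqref{Y} for $L<M\le N$, we have
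$$\|u_Nu_M\|_{L^2(J)}\,M^{3/2}a_M\lesssim N^{2-2s+}a_N .$$
The same holds with $u_{N'}$ in place of $u_N$. Each term is therefore $O(N^{4-4s+}a_N^2)=O(N^{4-6s+})$. Since $s>2/3$ we can sum over the frequencies. Summing also over $J$, the sextic term contributes at most
$$CLK^{4-6s+}=C\Lambda^2K^{\frac{18}7-4s+}\le C\Lambda^2K^{-\frac27+}.$$
Because $\epsilon$ is much smaller than $\eta$, both contributions to \eqref{dE} are $O(\Lambda^2K^{-\eta/2})$. This proves Proposition \ref{almost}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{b93} J. Bourgain, {\it Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations,} Geom. Funct. Anal. 3 (1993), 107--156.
\bibitem{b98} J. Bourgain, {\it Scattering in the energy space and below for 3D NLS,} J. Anal. Math. 75 (1998), 267--297.
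\bibitem{bd} J. Bourgain, C. Demeter, {\it The proof of the $l^2$ decoupling conjecture,} Ann. of Math. 182 (2015), 351--389.
\bibitem{bg} J. Bourgain, L. Guth, {\it Bounds on oscillatory integral operators based on multilinear estimates,} Geom. Funct. Anal. 21 (2011), 1239--1295.
\bibitem{csz} Q. Chen, Y. Song, J. Zheng, {\it Global well-posedness for rough solutions of defocusing cubic NLS on three dimensional compact manifolds,} arXiv:2407.03908.
\bibitem{ck1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, {\it Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation,} Math. Res. Lett. 9 (2002), 659--682.
\bibitem{ck2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, {\it Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$,} Comm. Pure Appl. Math. 57 (2004), 987--1014.
\bibitem{do} B. Dodson, {\it Global well-posedness and scattering for the defocusing, cubic nonlinear Schr\"odinger equation when $n=3$ via a linear-nonlinear decomposition,} Discrete Contin. Dyn. Syst. 33 (2013), 1905--1926.
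\bibitem{fsww} C. Fan, G. Staffilani, H. Wang, B. Wilson, {\it On a bilinear Strichartz estimate on irrational tori,} Anal. PDE 11 (2018), 919--944.
\bibitem{hk} S. Herr, B. Kwak, {\it Global well-posedness of the cubic nonlinear Schr\"odinger equation on $\T^2$,} preprint (2024).
\bibitem{htt} S. Herr, D. Tataru, N. Tzvetkov, {\it Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$,} Duke Math. J. 159 (2011), 329--349.
\bibitem{kv} R. Killip, M. Vi\c san, {\it Scale invariant Strichartz estimates on tori and applications,} Math. Res. Lett. 23 (2016), 445--472.
\bibitem{kt} H. Koch, D. Tataru, {\it A priori bounds for the 1D cubic NLS in negative Sobolev spaces,} Int. Math. Res. Not. (2007), Art. ID rnm053.
\bibitem{su} Q. Su, {\it Global well-posedness and scattering for defocusing, cubic NLS in $\R^3$,} Math. Res. Lett. 19 (2012), 431--451.
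\bibitem{sz} Q. Su, Z. Zhao, {\it Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$,} arXiv:2609.24830.
\bibitem{tao} T. Tao, {\it A sharp bilinear restriction estimate for paraboloids,} Geom. Funct. Anal. 13 (2003), 1359--1384.
\bibitem{zz} Z. Zhao, J. Zheng, {\it Long time dynamics for defocusing cubic nonlinear Schr\"odinger equations on three dimensional product space,} SIAM J. Math. Anal. 53 (2021), 3644--3660; arXiv:2003.00665.
\end{thebibliography}
\end{document}
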